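\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}
\title{The Optimal Use of Multiple Antennas\\ in Random Access Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the Shannon limit on what $M_t$ transmit and
$M_r$ receive antennas can do for a random access ad hoc network. The
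transmitters form a Poisson process, the path loss exponent is
$\alpha>2$, and the fading is quasi-static Rayleigh. Each transmitter
knows the channel of its own link, and each receiver may use every
channel and codebook in the network. For any fixed rate and outage
constraint it is shown that: (1) over all codes and decoders, the
optimal density of links has order
$M_r^{1-2/\alpha}(\sqrt{M_t}+\sqrt{M_r})^{4/\alpha}$; (2) as $M_r$
grows with $M_t$ fixed, the constant in this law is given by one
explicit integral; (3) the same formula is exact when $M_t$ grows as
well, among codes with a given number of spatial streams; and (4)
links of different lengths and rates can coexist when, and
asymptotically only when, their densities obey one linear constraint.
The limit is attained by eigen-beamforming with Gaussian codes, MMSE
filtering, and cancellation of the stronger interferers. With large
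receive arrays, therefore, rate splitting, lattice codes, space-time
codes, and joint decoding bring no further first order gain.
\end{abstract}

\section{Introduction}

\IEEEPARstart{H}{ow} many simultaneous links can an ad hoc network
sustain when its nodes carry antenna arrays, and which use of the
arrays sustains the most? Hunter, Andrews, and Weber \cite{haw} posed
these questions for random access networks, and compared
sectorization, eigen-beamforming, space-time block coding, and
antenna selection. Better techniques have since been added to their
list.

No comparison of techniques can show that the best one has been
found. That requires a converse, and the obstacle to a converse is
that interference is a sum of codewords. Its structure is chosen by
the designer, and a receiver may decode it in part \cite{hk} or in
aggregate \cite{bpt}, so bounds on the
signal-to-interference-and-noise ratio (SINR) do not bound the
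capacity. This paper proves a converse that permits such structure,
and matches it with a simple architecture.

\subsection{Background and Related Work}

Transmission capacity was introduced in \cite{wyad} and is surveyed
in \cite{overview}. If links operate at rate $b$ and may fail with
probability $\epsilon$, the largest admissible density
$\lambda_\epsilon$ is called the optimal contention density, and the
transmission capacity is $c_\epsilon=b(1-\epsilon)\lambda_\epsilon$.
For maximal ratio transmission and combining, \cite{haw} places the
order of $\lambda_\epsilon$ between $\max\{M_t,M_r\}^{2/\alpha}$ and
$(M_tM_r)^{2/\alpha}$.

Receivers that suppress interference do better. Govindasamy, Bliss,
and Staelin found the large-array SINR of the minimum mean square
error (MMSE) receiver, without and with transmitter knowledge of the
direct channel \cite{gbs1}, \cite{gbs2}. Jindal, Andrews, and Weber
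\cite{jaw} showed that the density can grow linearly in $M_r$, and
Ali, Cardinal, and Gagnon \cite{acg} computed the MMSE outage
probability exactly. Multiple streams are treated in \cite{vh} and
\cite{llb}, and the array gain $(\sqrt{M_t}+\sqrt{M_r})^2$ appears in
the network analysis of Chen and Gans \cite{cg}. The upper bounds in
these works concern specified receivers. The same is true of the
effective interference formula of Tse and Hanly \cite{th}, which will
reappear here as a limit on all receivers.

The closest work on decoding the interference concerns single
antennas. Baccelli, El Gamal, and Tse \cite{bet} found the optimal
decoder when the transmitters use Gaussian point-to-point codes, or
codes sharing their multiple access properties. Zhang and Haenggi
\cite{zh} bounded by $\alpha/2-1$ the total throughput that
successive cancellation extracts from a planar Poisson field of low
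rate users. We know of no published converse that gives the
dependence on $M_t$ and $M_r$ for arbitrary codes.

\subsection{Contributions}

Logarithms are natural and rates are in nats. Put $\delta=2/\alpha$
and
\begin{align}
\Lambda&=M_r^{1-\delta}\big(\sqrt{M_t}+\sqrt{M_r}\big)^{2\delta},\\
\Psi(\beta)&=\int_1^\infty\frac{\beta}{\beta+v^{\alpha/2}}\,\dd v .
\label{eq:psi}
\end{align}
For $\alpha=4$, $\Psi(\beta)=\sqrt\beta\arctan\sqrt\beta$. With links
of length $R$, and with the rate, outage constraint, and transmit
power fixed, the results are as follows.
\begin{enumerate}
\item Arbitrary arrays and codes: $\lambda_\epsilon=\Theta(\Lambda)$.
\item Arbitrary codes, $M_t$ fixed, and $M_r\to\infty$:
\[
\lambda_\epsilon\sim
\frac{M_r}{(1-\epsilon)\pi R^2M_t\Psi(e^{b/M_t}-1)} .
\]
\item Codes with $d$ streams, and both arrays growing: the same
formula, with $\Lambda$ in place of $M_r$ and $d$ in place of $M_t$.
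\item Several classes of links: the asymptotic region of supportable
densities is an explicit simplex.
\end{enumerate}

Two arguments are specific to antenna arrays. The first shows that a
large array makes arbitrarily coded interference obey the entropy
inequality which, for Gaussian noise, yields the broadcast channel
converse \cite{bergmans}. The second writes a beamformed channel as a
sum of a bounded number of rotated Rayleigh channels, and so limits
the value of channel knowledge at the transmitter.

Section \ref{sec:model} gives the model, the main theorem, and the
tools. Section \ref{sec:order} proves the scaling law, and Section
\ref{sec:ach} analyzes the optimal architecture. Section
\ref{sec:streams} compares it with other techniques. Section
\ref{sec:ext} treats mixed traffic and other path loss laws, and
Section \ref{sec:concl} concludes.

\section{\label{sec:model}The Network Model and Analytical Methods}

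\subsection{The Model}

The network is that of \cite{haw}, with decoding error taking the
place of an SINR threshold. Transmitters lie at the points
$X_1,X_2,\dots$ of a Poisson process of intensity $\lambda$ in
$\mathbb R^2$, and each has a receiver at distance $R$. A typical
link, numbered $0$, is added with its receiver at the origin.

During a block of $n$ channel uses, transmitter $i$ sends a codeword
$\bc_i(w_i)\in\mathbb C^{M_t\times n}$. The messages $w_i$ are
independent and uniform on $\lceil e^{nb}\rceil$ values. The typical
receiver observes
\begin{align}
\bY&=R^{-\alpha/2}\bH_0\bc_0(w_0)+\bW,\qquad \bW=\bS+\bZ,\\
\bS&=\sum_{i\ge1}|X_i|^{-\alpha/2}\bG_i\bc_i(w_i).\label{eq:S}
\end{align}
Here $\bH_i$ is the direct channel of link $i$, $\bG_i$ is the channel
from transmitter $i$ to the origin, and $\bZ$ is thermal noise. These
are independent \emph{standard Gaussian} matrices, meaning that their
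entries are independent $\mathcal{CN}(0,1)$ variables. The channels
are constant over the block.

A \emph{scheme} is any conditional distribution of the codebook
$\bc_i(\cdot)$ given $\bH_i$ for which
$\E\|\bc_i(w_i)\|_F^2\le n\rho$. The \emph{marks} $(\bH_i,\bc_i)$ are
i.i.d., and are independent of the positions, cross channels,
messages, and noise. This independence is the meaning of random
access. It permits power control, threshold scheduling, hopping,
antenna selection, beamforming, space-time coding, rate splitting,
and lattices shared by the whole network. Given the positions,
(\ref{eq:S}) has independent centered terms with summable variances,
so it converges almost surely.

The receiver knows its own mark and the \emph{environment}
$\omega=(X_i,\bH_i,\bc_i,\bG_i)_{i\ge1}$, and may use any decoder.
The outage probability is the overall probability that it decodes
$w_0$ incorrectly. An intensity is \emph{supported} if schemes with
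outage probability at most $\epsilon$ exist for arbitrarily large
$n$. From now on, $\lambda_\epsilon$ is the supremum of the supported
intensities.

A scheme has \emph{$d$ streams} if each codebook can be written
$\bc_i(w)=\bF_i\tilde\bc_i(w)$, where $\bF_i$ is an $M_t\times d$
matrix with orthonormal columns that may depend on the mark. No
condition is put on $\tilde\bc_i$. Let $\lambda^{(d)}_\epsilon$ be the
optimal contention density among these schemes. Every scheme has
$M_t$ streams, so $\lambda^{(M_t)}_\epsilon=\lambda_\epsilon$.

\subsection{The Optimal Contention Density}

\paragraph*{Theorem 1} \emph{Fix $\alpha>2$, $R,\rho,b>0$,
$\epsilon\in(0,1)$, and $d\ge1$, and put $\beta=e^{b/d}-1$. Let
$M_r\to\infty$, and let $M_t\ge d$ vary in any way such that
$\log M_t=o(M_r)$. Then
\begin{equation}\label{eq:main}
\lambda^{(d)}_\epsilon=(1+o(1))\,
\frac{M_r^{1-\delta}\big(\sqrt{M_t}+\sqrt{M_r}\big)^{2\delta}}
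{(1-\epsilon)\,\pi R^2\,d\,\Psi(\beta)} .
\end{equation}
In particular, for fixed $M_t$, the transmission capacity over all
codes and decoders satisfies}
\begin{equation}
\lim_{M_r\to\infty}\frac{c_\epsilon}{M_r}
=\frac{b}{\pi R^2M_t\Psi(e^{b/M_t}-1)} .
\end{equation}

\begin{IEEEproof}
The lower bound is Proposition 2 below. The upper bound is proved in
Appendix \ref{app:thm}.
\end{IEEEproof}

The Theorem can be read as a count of receive antennas. Let
$R_*=R(1+\sqrt{M_t/M_r})^{-\delta}$, the distance at which an
interferer is heard as strongly as the beamformed desired signal. To
first order, (\ref{eq:main}) says
\begin{equation}\label{eq:count}
(1-\epsilon)\lambda^{(d)}_\epsilon\, d\int_{|u|>R_*}
\frac{\beta\,\dd u}{\beta+(|u|/R_*)^\alpha}=M_r .
\end{equation}
An interferer inside $R_*$ uses up no antennas. Each stream of an
interferer outside $R_*$ uses up a definite fraction of one antenna,
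the fraction found for linear receivers in \cite{th}. No design of
the codebooks can reduce the total.

The limiting transmission capacity does not depend on $\rho$, because
the array gain makes the network interference limited. Nor does it
depend on $\epsilon$. Thus the factor $\epsilon$ which penalizes the
techniques of \cite{haw} at low outage disappears with a large array
and a suitable receiver.

\subsection{Analytical Tools}

Fix a scheme and an intensity, and let the receiver have $m$
antennas. For a codebook $\bc$ with uniform message $w$ and an
$m\times M_t$ matrix $\bA$, define
\begin{equation}
J(\bA)=\tfrac1n\,I\big(w;\,\bA\bc(w)+\bW\mid\omega\big).
\end{equation}
The dependence on $\bc$ is left implicit. In expressions such as
$\E J(t\bG)$, the codebook is drawn from the scheme and $\bG$ is an
independent standard Gaussian matrix.

\paragraph*{Lemma 1} \emph{The function $J$ has these properties:}
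\begin{enumerate}
\item[(a)] \emph{$J(\bU\bA)=J(\bA)$ for every unitary $\bU$.}
\item[(b)] \emph{$J(t\bA)$ is nondecreasing in $t>0$.}
\item[(c)] \emph{$J(\bA_1+\dots+\bA_k)\le\sum_{l=1}^kJ(k^{\alpha/4}\bA_l)$.}
\item[(d)] \emph{$\lambda\int_{\mathbb R^2}\E J(|u|^{-\alpha/2}\bG)\,\dd u\le m/\delta$.}
\end{enumerate}

\begin{IEEEproof} See Appendix \ref{app:lem}. \end{IEEEproof}

Part (d) bounds the sum of the informations that an array holds about
the individual transmitters. Both converses proceed by showing that a
successful link cannot avoid revealing information to arrays other
than its own.

Two groups of known facts are also needed. The first concerns a
$k\times l$ standard Gaussian matrix with $k\ge l$. For an absolute
constant $C_0$, all its singular values lie in the interval
\begin{equation}\label{eq:sv}
\sqrt k\pm C_0(\sqrt l+s)
\end{equation}
with probability at least $1-2e^{-s^2}$; see \cite{vershynin}, whose
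net argument applies equally to complex entries. If $k\to\infty$ and
$l/k$ has a positive limit, then the largest singular value is
asymptotic to $\sqrt k+\sqrt l$, and the spectrum follows the
Marchenko--Pastur law, which has the same upper edge \cite{bs}.
Passing to subsequences on which $M_t/M_r$ converges in $[0,\infty]$
shows that, in the limit of Theorem 1, the $d$ largest singular values
satisfy
\begin{equation}\label{eq:edge}
\frac{\sigma_j(\bH_0)}{\sqrt{M_t}+\sqrt{M_r}}\to1
\quad\text{in probability},\quad j\le d .
\end{equation}

The second is the MMSE outage formula of Gao, Smith, and Clark
\cite{gsc}, applied to Poisson networks in \cite{acg}. Let
$\bh,\bh_1,\bh_2,\dots$ be independent standard Gaussian vectors in
$\mathbb C^m$, let $p_j\ge0$ be summable, and put
$\bK=\bI+\sum_jp_j\bh_j\bh_j^H$. In probabilistic form, the formula is
\begin{equation}\label{eq:gsc}
\Prob(\bh^H\bK^{-1}\bh\le\gamma)=\Prob(N_\gamma\ge m).
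\end{equation}
Here $N_\gamma$ is the sum of a Poisson variable of mean $\gamma$ and
Bernoulli variables of means $\gamma p_j/(1+\gamma p_j)$, all
independent.

\section{\label{sec:order}Transmission Capacity with Arbitrary Arrays}

A transmitter that knows $\bH_0$ can favor its own receiver over all
others, and an arbitrary code might do so far more effectively than a
beam. The next result shows that it can gain at most a constant
factor. There is no limit here on the number of streams, and the
receive array need not be large.

\paragraph*{Proposition 1} \emph{There is a constant $C$, depending
only on $\alpha$ and $\epsilon$, such that for all
$M_t,M_r,b,\rho$, and $R$,
\begin{equation}\label{eq:order}
c_\epsilon\le C\Lambda/R^2 .
\end{equation}
Conversely, for fixed $\alpha,\epsilon,b,\rho,R$ there is $c>0$ such
that $\lambda^{(1)}_\epsilon\ge c\Lambda$ whenever $M_t+M_r$ is large
enough. Hence $\lambda_\epsilon=\Theta(\Lambda)$.}

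\begin{IEEEproof}
Let $\lambda$ be supported, and put $\bA_0=R^{-\alpha/2}\bH_0$. By
(\ref{eq:sv}) there is $\sigma=C_\epsilon\sqrt{M_t+M_r}$ with
$\Prob(\|\bH_0\|>\sigma)\le(1-\epsilon)/2$. Fano's inequality,
applied for each value of the typical mark, gives
\begin{equation}\label{eq:fano}
\E\big[J(\bA_0);\,\|\bH_0\|\le\sigma\big]
\ge\frac{(1-\epsilon)b}{2}-\frac{\log2}{n}.
\end{equation}

Fix a mark with $\|\bH_0\|\le\sigma$. Let $\Pi$ be the orthogonal
projection onto $(\ker\bH_0)^\perp$, which has dimension at most
$M_r$. Stack $q$ independent $M_r\times M_t$ standard Gaussian
matrices $\bG^{(1)},\dots,\bG^{(q)}$. By (\ref{eq:sv}), an absolute
constant $q$ can be chosen so that, with probability at least $1/2$,
the stack has least singular value at least $\sqrt{M_r}$ on the range
of $\Pi$. On this event its pseudoinverse on that range gives
\[
\bA_0=\sum_{l=1}^q\mathbf T_l\bG^{(l)}\Pi,\qquad
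\|\mathbf T_l\|\le a:=\frac{R^{-\alpha/2}\sigma}{\sqrt{M_r}} .
\]
The matrices $\mathbf T_l$ are square. Writing each singular value as
$a\cos\phi$ shows that $\mathbf T_l=\frac a2(\bU_l+\bU_l')$ with
$\bU_l,\bU_l'$ unitary. Also $2\Pi-\bI$ is unitary, so
$\bar\bG^{(l)}=\bG^{(l)}(2\Pi-\bI)$ is standard Gaussian. Thus
\begin{equation}
\bA_0=\frac a4\sum_{l=1}^q(\bU_l+\bU_l')
\big(\bG^{(l)}+\bar\bG^{(l)}\big)
\end{equation}
is a sum of $4q$ rotated Rayleigh channels. With
$a'=(4q)^{\alpha/4}a/4$, parts (a) and (c) of Lemma 1 give
\[
J(\bA_0)\le2\sum_{l=1}^q
\Big[J\big(a'\bG^{(l)}\big)+J\big(a'\bar\bG^{(l)}\big)\Big]
\]
on the same event. Averaging over the Gaussian matrices and then over
the mark shows that the left side of (\ref{eq:fano}) is at most
$8q\,\E J(a'\bG)$.

Now restrict the integral in part (d) to the disk on which
$|u|^{-\alpha/2}\ge a'$. By part (b),
\[
\lambda\pi(a')^{-2\delta}\,\E J(a'\bG)\le M_r/\delta .
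\]
Letting $n\to\infty$ yields
$\lambda(1-\epsilon)b\le16qM_r(a')^{2\delta}/(\pi\delta)$, which is
(\ref{eq:order}).

For the lower bound, which is of the type found in
\cite{gbs2}--\cite{vh}, let every link send a Gaussian codeword on
its dominant eigenmode and use an MMSE filter. By isotropy, the SINR
is distributed as
\[
\rho R^{-\alpha}\sigma_1(\bH_0)^2\,\bh^H\bK^{-1}\bh/\|\bh\|^2,
\]
with $p_j=\rho|X_j|^{-\alpha}$. Put $\bar M=\max\{M_t,M_r\}$. For
large $\bar M$, each of the events $\sigma_1(\bH_0)^2<\bar M/2$ and
$\|\bh\|^2>4M_r/\epsilon$ has probability at most $\epsilon/4$.
Outside them, the SINR exceeds $e^b-1$ as soon as
\[
\bh^H\bK^{-1}\bh>\gamma:=
\frac{8(e^b-1)R^\alpha M_r}{\epsilon\rho\bar M}.
\]
By (\ref{eq:gsc}) and Markov's inequality, this fails with probability
at most
\[
\frac{\E N_\gamma}{M_r}=\frac{\gamma}{M_r}
+\frac{\lambda\pi(\gamma\rho)^\delta}{M_r}\,
\frac{\pi\delta}{\sin\pi\delta}.
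\]
This is below $\epsilon/4$ if $\bar M$ is large and
$\lambda\le c\Lambda$ with $c$ small. The Gaussian coding theorem
completes the proof.
\end{IEEEproof}

The two ends of a link therefore play different roles. With $M_r$
bounded, the gain $M_t^{2/\alpha}$ found in \cite{haw} for maximal
ratio transmission has the best order that any code can achieve. With
$M_t$ bounded, the linear gain of \cite{jaw} has the best order. A
transmit array changes the order only when it is much larger than the
receive array.

\section{\label{sec:ach}Transmission Capacity of Eigen-Beamforming
with Cancellation}

Consider the following architecture. A link stays silent with a
probability $\epsilon'<\epsilon$. Otherwise it divides its message
into $d$ parts of rate $b/d$ and encodes them with independent
codebooks having i.i.d.\ $\mathcal{CN}(0,\rho/d)$ symbols. It sends
them along the columns of $\bF_i$, an orthonormal basis for the span
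of the $d$ dominant right singular vectors of $\bH_i$. If $d=M_t$ one
may take $\bF_i=\bI$, so that no channel knowledge is needed. The
receiver decodes and subtracts the active interferers within a radius
$r_0$, nearest first, and then decodes its own streams.

\paragraph*{Proposition 2} \emph{With suitable $r_0$ and $\epsilon'$,
this architecture supports any fixed fraction less than one of the
density (\ref{eq:main}), for all large $M_r$.}

\begin{IEEEproof}
Fix $\eta\in(0,1)$ and put
$\sigma=(1-\eta)(\sqrt{M_t}+\sqrt{M_r})$. Choose $r_0$ and the
intensity $\lambda_a=(1-\epsilon')\lambda$ of active links by
\begin{align}
(1+\eta)M_r\,r_0^{-\alpha}&=\sigma^2R^{-\alpha},\label{eq:r0}\\
\lambda_a\pi r_0^2\,d\,\Psi(\beta)&=(1-\eta)M_r .\label{eq:la}
\end{align}
Note that $r_0$ is bounded. The matrices $\bG_i\bF_i$ are standard
Gaussian and independent of the marks.

To decode interferers, the receiver projects away the range of
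$\bH_0\bF_0$, which leaves $M_r-d$ dimensions. Consider a stream of
an interferer at distance $r\le r_0$, with all nearer interferers
removed. By (\ref{eq:gsc}), its MMSE SINR is at most $\beta$ with
probability $\Prob(N_\gamma\ge M_r-d)$, where
$\gamma=\beta dr^\alpha/\rho$.

The noise contributes to $N_\gamma$ a Poisson variable of bounded
mean. The other streams of the same interferer contribute at most
$d-1$. The farther interferers contribute a compound Poisson variable
with jumps at most $d$ and mean
\begin{equation}\label{eq:load}
\lambda_ad\int_{|u|>r}\frac{\beta\,\dd u}{\beta+(|u|/r)^\alpha}
=\lambda_a\pi r^2d\,\Psi(\beta).
\end{equation}
This is at most $(1-\eta)M_r$. Chernoff's bound therefore makes the
failure probability at most $e^{-cM_r}$ for some $c>0$, uniformly in
$r\le r_0$. The disk contains $O(M_r)$ streams on average, so by the
Mecke formula \cite{lp} the expected number that fail tends to zero.

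After these interferers are subtracted, consider one desired stream
and project away the other $d-1$. Its channel vector retains length
at least $\sigma_d(\bH_0)$. The covariance $\bK$ of the remaining
interference and noise has a unitarily invariant law, whatever the
value of $\bH_0$. The SINR thus stochastically dominates
\[
\frac\rho dR^{-\alpha}\sigma_d(\bH_0)^2\,
\frac{\bh^H\bK^{-1}\bh}{\|\bh\|^2}.
\]
By (\ref{eq:edge}) and (\ref{eq:r0}), this is at least
$(\rho/d)r_0^{-\alpha}\bh^H\bK^{-1}\bh$ with probability tending to
one. The preceding estimate at $r=r_0$ shows that it exceeds $\beta$
with probability tending to one.

Finally, condition on positions and channels for which these finitely
many SINRs all exceed $\beta$. Suppose that the earlier codewords are
subtracted correctly. Averaged over the codebooks, each step is then
a Gaussian channel of capacity greater than $\log(1+\beta)=b/d$, so
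the probability of any error vanishes as $n\to\infty$. The outage
probability is therefore at most $\epsilon'+o(1)<\epsilon$. Solving
(\ref{eq:r0}) and (\ref{eq:la}) for $\lambda$, with $\eta$ small and
$\epsilon'$ near $\epsilon$, gives the result.
\end{IEEEproof}

The converse allows joint maximum likelihood decoding of the whole
network, yet single-user decoders suffice. The reason is visible in
(\ref{eq:load}): the load increases with $r$, so every interferer
worth removing is easier to decode than the desired signal.

\section{\label{sec:streams}Spatial Multiplexing and Linear Receivers}

In (\ref{eq:main}), the cost of a link is $d\,\Psi(e^{b/d}-1)$. This
settles the choice of the number of streams.

\paragraph*{Proposition 3} \emph{For every $b>0$, the cost
$d\,\Psi(e^{b/d}-1)$ is strictly decreasing in $d$, and tends to
$2b/(\alpha-2)$.}

\begin{IEEEproof}
Integration by parts gives
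\begin{equation}\label{eq:parts}
\Psi(\beta)=\delta\int_0^\infty
\log\big(1+\beta\min\{1,v^{-\alpha/2}\}\big)\,\dd v .
\end{equation}
For $0<t<1$, the function $\log(1-t+te^y)$ is strictly convex in $y$.
Hence so is $\varphi(y)=\Psi(e^y-1)$. Since $\varphi(0)=0$, the
quantity $d\,\varphi(b/d)$ decreases strictly to
$b\varphi'(0)=2b/(\alpha-2)$.
\end{IEEEproof}

For an MMSE receiver that cancels nothing, the lower limit in
(\ref{eq:psi}) is replaced by zero, which gives
$\beta^\delta\pi\delta/\sin\pi\delta$ \cite{gbs1}, \cite{gbs2},
\cite{acg}. At $\alpha=4$ this receiver attains the fraction
$\frac2\pi\arctan\sqrt\beta$ of the optimal density. It is nearly
optimal at high rates and loses half the density at $\beta=1$.

Table \ref{tab} shows that the two receivers can lead to opposite
designs. The preference for a single stream expressed in \cite{haw}
and \cite{vh} comes from the restriction to linear receivers. With
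optimal reception and a fixed $M_t$, every transmit antenna should
carry a stream, and no space-time code improves on independent
streams to first order.

\begin{table}
\caption{Cost of a Link for $\alpha=4$ at 2 Bits per Channel Use}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Streams $d$ & 1 & 2 & 4 & $\to\infty$\\ \hline
Optimal code and receiver & 1.81 & 1.57 & 1.47 & 1.39\\ \hline
MMSE without cancellation & 2.72 & 3.14 & 4.04 & $\infty$\\ \hline
\end{tabular}
\end{table}

\section{\label{sec:ext}Transmission Capacity with Mixed Traffic and
Absorption}

\subsection{Links of Different Lengths and Rates}

Let there be finitely many independent Poisson classes of links.
Class $k$ has fixed parameters $R_k$, $b_k$, $\epsilon_k$, and $d_k$,
its own scheme, and intensity $\theta_k\Lambda$. Put
$\beta_k=e^{b_k/d_k}-1$.

\paragraph*{Proposition 4} \emph{In the limit of Theorem 1, the
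classes can be supported together for all large $M_r$ if
\begin{equation}\label{eq:region}
\sum_k\theta_k(1-\epsilon_k)\pi R_k^2\,d_k\Psi(\beta_k)<1,
\end{equation}
and they cannot be supported together if the sum exceeds one.}

\begin{IEEEproof}
For the converse, make the class part of the mark. The left side of
Lemma 1(d) is then a sum over classes. In Step 1 of Appendix
\ref{app:thm}, choose $m$ for the largest $d_k$; the same $m$ serves
for the smaller ones. Steps 2--4 bound each summand from below and
give the corresponding term of (\ref{eq:region}).

For achievability, give each stream of class $k$ the power
$c\beta_kR_k^\alpha$, with $c$ small enough to meet the power
constraint. Order the interferers by $z=|X_i|/R_k$, where $k$ is the
class of the interferer. Cancel those with $z\le r_0/R$, a ratio
which by (\ref{eq:r0}) does not depend on the class. A stream at
normalized distance $z$ has $\gamma=z^\alpha/c$, whatever its class.
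The mean (\ref{eq:load}) becomes
$z^2\sum_k\lambda_{a,k}\pi R_k^2d_k\Psi(\beta_k)$, where
$\lambda_{a,k}$ is the active intensity of class $k$. The rest of the
proof of Proposition 2 is unchanged.
\end{IEEEproof}

Each link thus has a cost that does not depend on the other traffic,
and admission control reduces to adding these costs.

\subsection{Other Path Loss Laws}

The count (\ref{eq:count}) does not require a pure power law. Replace
$r^{-\alpha}$ by a positive, continuous, strictly decreasing gain
$\ell(r)$, bounded by a multiple of $r^{-\alpha}$. Let $A(y)$ be the
area of $\{u:\ell(|u|)>e^{-y}\}$. This function is convex for the
absorption law $r^{-\alpha}e^{-\mu r}$, and for $e^{-\mu r^\zeta}$
with $0<\zeta\le2$.

\paragraph*{Proposition 5} \emph{Suppose that $A$ is convex on
$\mathbb R$, that $M_r\to\infty$, and that
$M_t/M_r\to\theta<\infty$. Put $\ell_*=(1+\sqrt\theta)^2\ell(R)$.
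Then}
\begin{equation}\label{eq:general}
\frac{M_r}{\lambda_\epsilon^{(d)}}\to(1-\epsilon)\,d
\int_{\ell(|u|)<\ell_*}
\frac{\beta\ell(|u|)}{\beta\ell(|u|)+\ell_*}\,\dd u .
\end{equation}

\begin{IEEEproof}
The losses $-\log\ell(|X_i|)$ form a Poisson process of intensity
$\lambda A'(y)$. For a stream received with loss $y$, the mean
(\ref{eq:load}) becomes
\[
\lambda_ad\int_0^\infty\frac{\beta}{\beta+e^s}A'(y+s)\,\dd s .
\]
This is nondecreasing in $y$, so the proof of Proposition 2 applies.

Attenuating all interferers by $e^{-\tau}$ changes the intensity to
$\lambda A'(y-\tau)\le\lambda A'(y)$, and so is equivalent to a
thinning. The proof of Lemma 1(d) then gives
\[
\lambda\int\E J(e^{-y/2}\bG)\,[A'(y)-A'(y-\tau)]\,\dd y\le m\tau .
\]
Fix $\ell'>\ell_*$, and let
$f(y)=(1-\epsilon)d\log(1+\beta\min\{1,e^{-y}/\ell'\})$. For small
$\eta$, Steps 1--3 of Appendix \ref{app:thm}, with $\ell(R)$ in place
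of $R^{-\alpha}$, give $\E J(e^{-y/2}\bG)\ge f(y)-o(1)$. By Fatou's
lemma and a change of variable,
\[
\limsup\frac{\lambda}{M_r}
\int\frac{f(y)-f(y+\tau)}{\tau}A'(y)\,\dd y\le1+\eta .
\]
Let $\tau\downarrow0$, using Fatou's lemma again, and then let
$\eta\downarrow0$ and $\ell'\downarrow\ell_*$. The resulting integral
$-\int f'A'$ is the right side of (\ref{eq:general}).
\end{IEEEproof}

\section{\label{sec:concl}Conclusion}

The best possible dependence of the contention density on the two
array sizes was determined for random access networks, together with
its exact constant for large receive arrays. An asymptotically
optimal link sends independent Gaussian streams on its strongest
eigenmodes, cancels the interferers that it hears more strongly than
its own signal, and filters the rest.

The results have two limitations. When $M_t$ grows, the exact constant
is proved for each fixed number of streams, while for unboundedly many
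streams only the order is proved. Also, the transmitters do not know
the node positions or the cross channels, and there is no output
feedback or relaying. The limits found here provide a benchmark for
the value of each of these forms of coordination.

\appendices
\section{\label{app:lem}Proof of Lemma 1}

Write $\bS_\lambda$ for (\ref{eq:S}) at intensity $\lambda$. Dilating
the plane shows that $\bS_{k\lambda}$ is distributed as
$k^{\alpha/4}\bS_\lambda$, with the environments in one-to-one
correspondence. Superposition shows that $\bS_{\lambda+\lambda'}$ is
distributed as an independent sum of $\bS_\lambda$ and
$\bS_{\lambda'}$. The noise and the Gaussian maximum entropy bound
give
\begin{equation}\label{eq:L}
0\le\frac{h(\bW\mid\omega)}{nm}-\log\pi e\le L,
\end{equation}
where $L=\E\log(1+\rho\sum_i|X_i|^{-\alpha})$. The sum in $L$ is
$\lambda^{\alpha/2}$ times a fixed positive stable variable, so
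$L=O(\log(2+\lambda))$.

(a) Multiplying $\bZ$ and every $\bG_i$ by $\bU$ preserves their joint
law, acts bijectively on $\omega$, and replaces $\bW$ by $\bU\bW$.

(b) For $t<1$, the matrix $\bW/t$ is distributed as $\bW+\bW'$. Here
$\bW'$ is independent of $\bW$, and consists of interference of
intensity $(t^{-2\delta}-1)\lambda$ and noise of variance $t^{-2}-1$.
Revealing $\bW'$ and both environments, which are independent of $w$,
shows that $J(t\bA)\le J(\bA)$.

(c) The matrix $\bW$ is distributed as
$k^{-\alpha/4}\sum_{l=1}^k\bW^{(l)}+\bZ'$. Here the $\bW^{(l)}$ are
independent copies of $\bW$, and $\bZ'$ is independent noise of
variance $1-k^{1-\alpha/2}\ge0$. The output of the channel
$\sum_l\bA_l$ can thus be simulated from the $k$ outputs
$\bA_l\bc(w)+k^{-\alpha/4}\bW^{(l)}$. Given the environments and $w$,
these are independent. Their joint information about $w$ is therefore
at most the sum of their separate informations.

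(d) Keep each interferer independently with probability
$e^{-\delta\tau}$, and record the choices in $\omega$. Let $\bW'$ be
the noise plus the signals of those kept. It is distributed as
$e^{-\tau/2}\bS+\bZ$. Adding independent noise increases entropy, so
\[
h(\bW\mid\omega)\le h(\bS+e^{\tau/2}\bZ\mid\omega)
=h(\bW'\mid\omega)+nm\tau .
\]
Now fix $\omega$ and a finite set $D$ of discarded interferers. By the
independence of the messages,
\[
h(\bW)-h(\bW')\ge I\big((w_i)_{i\in D};\bW\big)
\ge\sum_{i\in D}I(w_i;\bW).
\]
Let $D$ increase to the set of all discarded interferers, and average
over $\omega$. The Mecke formula gives
\[
(1-e^{-\delta\tau})\,\lambda\int_{\mathbb R^2}
\E J(|u|^{-\alpha/2}\bG)\,\dd u\le m\tau .
\]
Letting $\tau\downarrow0$ completes the proof. \hfill\IEEEQED

\section{\label{app:thm}Proof of Theorem 1}

The converse needs an entropy power inequality that tolerates a little
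dependence. Lieb \cite{lieb} obtained the classical inequality as a
limit of the sharp Young inequality. The version below comes from
stopping short of that limit.

\paragraph*{Lemma 2} \emph{Let $V,V'$ be random vectors in
$\mathbb C^\nu$ with finite second moments and finite joint entropy.
For $0<s\le1/2$,}
\[
\frac{h(V+V')}{\nu}\ge\log\big(e^{h(V)/\nu}+e^{h(V')/\nu}\big)
-\frac{I(V;V')}{\nu s}-s .
\]

\begin{IEEEproof}
The sharp Young inequality \cite{beckner}, \cite{bl} has the following
entropic form \cite{cce}. Let $c_1,c_2,c_3\in(0,1)$ sum to $2$. For
arbitrarily dependent $V,V'$ in $\mathbb R^N$, the quantity
\[
D=h(V,V')-c_1h(V)-c_2h(V')-c_3h(V+V')
\]
is at most $N$ times its supremum over jointly Gaussian real scalars.

Take $c_1=1-sp$, $c_2=1-s(1-p)$, and $c_3=s$, where $0<p<1$. Let
$H(p)$ be the binary entropy. For Gaussian scalars with variances
$a,a'$ and correlation of modulus $r$,
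\[
\mathrm{Var}(V+V')\ge(1-r)(a+a')\ge(1-r)a^p(a')^{1-p}e^{H(p)} .
\]
For these scalars, therefore,
\begin{align*}
2D+sH(p)&\le\log(1+r)+(1-s)\log(1-r)\\
&\le sr-r^2/4\le s^2 .
\end{align*}
With $N=2\nu$, the general bound $D\le\nu(s^2-sH(p))$ rearranges to
\begin{multline*}
h(V+V')\ge ph(V)+(1-p)h(V')+\nu H(p)\\-I(V;V')/s-\nu s .
\end{multline*}
Maximizing over $p$ proves the Lemma.
\end{IEEEproof}

Fix $\eta\in(0,1)$. For each $M_r$, take an intensity $\lambda$
supported by $d$-stream schemes, and such a scheme with $n\ge M_r$
and outage probability at most $\epsilon$. A receiver can simulate
additional interferers, so all smaller intensities are supported too.
We may thus assume that $\lambda$ is at most twice the claimed value.
Then $L=o(M_r)$ in (\ref{eq:L}). All limits below are as
$M_r\to\infty$.

\emph{Step 1: Two nearly independent groups of antennas.}
The device of conditioning on further observations to remove
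dependence is borrowed from work on random linear estimation
\cite{montanari}, \cite{rp}. Give the receiver extra antennas that
hear the interferers through independent Rayleigh channels, have
independent noise, and do not hear transmitter $0$. The decoder may
ignore them.

Let $ne_j$ be the entropy of row $j$ of $\bW$ given the earlier rows
and $\omega$. By the symmetry of the rows, $e_j$ is nonincreasing. By
the noise and (\ref{eq:L}), it lies between $\log\pi e$ and
$\log\pi e+L$. The differences $e_{m-2d}-e_m$ telescope over
$m=M_r+2d,M_r+4d,\dots$, so some such $m\le(1+\eta)M_r$ has
\[
e_{m-2d}-e_m\le\frac{L}{\lfloor\eta M_r/(2d)\rfloor}=o(1).
\]
Use $m$ antennas from now on. Divide $\bW$ into blocks
$\bW_1,\bW_2,\bW_3$ of $d$, $d$, and $m-2d$ rows, and put $\nu=nd$.
By the chain rule and symmetry,
\begin{equation}\label{eq:indep}
I(\bW_1;\bW_2\mid\bW_3,\omega)\le\nu(e_{m-2d}-e_m)=o(\nu).
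\end{equation}

\emph{Step 2: Reduction to $d$ antennas.}
Drop the index $0$ from $w_0$, $\bF_0$, and $\tilde\bc_0$. Rotate the
array, in a way that depends only on the typical mark, so that the
desired signal lies in the first block. This does not change the law
of $(\bW,\omega)$ or its independence from that mark. The receiver now
holds
\[
\bY_1=\bB\tilde\bc(w)+\bW_1,\qquad\bW_2,\qquad T,
\]
where $\bB$ is $d\times d$, and $T$ consists of $\bW_3$, $\omega$, and
the typical mark.

Put $\sigma=(1+\eta)(\sqrt{M_t}+\sqrt{M_r})$. Let $\chi$ be the
indicator of the event that decoding is correct and
$\|\bH_0\|\le\sigma$. When $\|\bH_0\|>\sigma$, redefine $\bB$ to be
zero. Then, using (\ref{eq:edge}),
\begin{equation}\label{eq:B}
\bB^H\bB\preceq R^{-\alpha}\sigma^2\bI,\qquad
\E\chi\ge1-\epsilon-o(1).
\end{equation}

For $0<t\le1$, define
\[
j(t)=\tfrac1nI\big(w;\sqrt t\,\bB\tilde\bc(w)+\bW_1\mid T\big).
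\]
Suppose that a gain $g$ satisfies
\begin{equation}\label{eq:g}
g(1-\eta)M_r\ge tR^{-\alpha}\sigma^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:reduce}
\E J(\sqrt g\,\bG)\ge(1-o(1))\,j(t).
\end{equation}
Indeed, given the mark, $\bG\bF$ is an $m\times d$ standard Gaussian
matrix. By (\ref{eq:sv}), the Gram matrix
$\mathbf Q=g(\bG\bF)^H\bG\bF$ dominates $t\bB^H\bB$ with probability
$1-o(1)$, uniformly in the mark. When it does, the matrix with the
three blocks
\[
\sqrt t\,\bB,\qquad(\mathbf Q-t\bB^H\bB)^{1/2},\qquad\mathbf 0
\]
has Gram matrix $\mathbf Q$, and so is a rotation of
$\sqrt g\,\bG\bF$. Apply Lemma 1(a), discard the second block of the
output, and average over the mark. This gives (\ref{eq:reduce}).

\emph{Step 3: A successful code is partly legible at lower gain.}
We show that
\begin{equation}\label{eq:leak}
j(t)\ge(1-\epsilon)\,d\log(1+t\beta)-o(1).
\end{equation}
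Let a star denote entropy or information under the conditional law
given the realized value of $(T,\chi)$. Starred quantities are random
variables, whose means are the usual conditional quantities. Put
\[
y=\frac{h_*(\bY_1)}\nu,\qquad z_1=\frac{h_*(\bW_1)}\nu,\qquad
z_2=\frac{h_*(\bW_2)}\nu .
\]
Conditioning on the bit $\chi$ changes an entropy or a mutual
information by at most $\log2=o(\nu)$. Together with the noise and the
power constraint, this shows that these variables are integrable and
that Lemma 2 applies to almost every conditional law. Since $w$ is
independent of $(\bW_1,\bW_2,T)$, (\ref{eq:indep}) also gives
\begin{equation}\label{eq:star}
\E I_*(w,\bW_1;\bW_2)=o(\nu).
\end{equation}

Let $\bV$ be $\bW_1$ or $\bY_1$. Apply Lemma 2 conditionally to
$\sqrt t\,\bV$ and $\sqrt{1-t}\,\bW_2$, and average. By
(\ref{eq:star}), if $s\to0$ slowly enough,
\begin{multline}\label{eq:epi}
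\tfrac1\nu h\big(\sqrt t\,\bV+\sqrt{1-t}\,\bW_2\mid T\big)\\
\ge\E\log\big(te^{h_*(\bV)/\nu}+(1-t)e^{z_2}\big)-o(1).
\end{multline}
At $t=1$ this is immediate.

Rotating the first two blocks into each other, as in Lemma 1(a), shows
that $\bW_1$, $\bW_2$, and $\sqrt t\,\bW_1+\sqrt{1-t}\,\bW_2$ all have
the same entropy given $T$. Call it $\nu\bar z$. Then
$\E z_1=\bar z-o(1)$ and $\E z_2=\bar z-o(1)$. Taking $\bV=\bW_1$ and
$t=1/2$ in (\ref{eq:epi}) gives
$\E\log\cosh((z_1-z_2)/2)=o(1)$. By Jensen's inequality,
\begin{equation}\label{eq:equal}
\E|z_1-z_2|=o(1).
\end{equation}

Next compare $y$ with $z_1$. Since
$h_*(\bY_1\mid w)=h_*(\bW_1\mid w)$,
\[
\nu(y-z_1)=I_*(w;\bY_1)-I_*(w;\bW_1).
\]
When $\chi=1$, the message is a function of $(\bY_1,\bW_2,T)$, and so
\[
H_*(w\mid\bY_1)=I_*(w;\bW_2\mid\bY_1)\le I_*(w,\bW_1;\bW_2).
\]
When $\chi=0$, use only $I_*(w;\bY_1)\ge0$. In both cases,
\begin{equation}\label{eq:gap}
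y\ge z_1+\chi b/d-\xi,
\end{equation}
where
\begin{multline*}
\nu\xi=I_*(w,\bW_1;\bW_2)+I_*(w;\bW_1)\\
+\big(\log\lceil e^{nb}\rceil-H_*(w)\big).
\end{multline*}
The three terms are nonnegative. The first has mean $o(\nu)$, and each
of the others has mean at most $\log2$. Hence $\E\xi=o(1)$.

Since $te^{\chi b/d}+1-t=(1+t\beta)^\chi$, (\ref{eq:gap}) implies
\begin{multline}\label{eq:point}
\log\big(te^y+(1-t)e^{z_2}\big)\\
\ge z_1+\chi\log(1+t\beta)-\xi-|z_1-z_2| .
\end{multline}
Finally, the same rotation of the two noise blocks gives
\[
j(t)/d=\tfrac1\nu h\big(\sqrt t\,\bY_1+\sqrt{1-t}\,\bW_2\mid T\big)
-\bar z .
\]
Apply (\ref{eq:epi}) with $\bV=\bY_1$, and then (\ref{eq:point}),
(\ref{eq:equal}), and (\ref{eq:B}). This proves (\ref{eq:leak}).

\emph{Step 4: Summing over the plane.}
Define $r_1$ by $(1-\eta)M_r\,r_1^{-\alpha}=R^{-\alpha}\sigma^2$. At a
point with $|u|^2=vr_1^2$, the gain $g=|u|^{-\alpha}$ satisfies
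(\ref{eq:g}) with $t=\min\{1,v^{-\alpha/2}\}$. By Lemma 1(d) and
(\ref{eq:reduce}),
\[
(1+\eta)M_r\ge(1-o(1))\lambda\pi r_1^2\,\delta\!
\int_0^\infty\! j\big(\min\{1,v^{-\alpha/2}\}\big)\dd v .
\]
Since $j\ge0$, Fatou's lemma applies. With (\ref{eq:leak}) and
(\ref{eq:parts}), it gives
\[
(1+\eta)M_r\ge(1-o(1))\,\lambda\pi r_1^2(1-\epsilon)\,d\,\Psi(\beta).
\]
Substituting $r_1^2=R^2((1-\eta)M_r/\sigma^2)^\delta$ and letting
$\eta\downarrow0$ yields the upper bound in (\ref{eq:main}).
\hfill\IEEEQED

\end{document}
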